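\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\arraystretch}{1.3}

\title{Shallower Deep Holes in Eight, Nine and Ten Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11H06, 11H31, 52C17}
\keywords{lattice; deep hole; packing-covering constant}

\begin{document}

\begin{abstract}
Li and Zong recently found lattices of packing radius one whose deep holes have depths $1.41413\cdots$, $1.57982\cdots$ and $1.56347\cdots$ in dimensions $8$, $9$ and $10$. This paper constructs lattices whose depths are less than $1.41363$, $1.52070$ and $1.55004$, respectively. These values improve the best known upper bounds for the lattice packing-covering constant in all three dimensions. The proofs need no computer.
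\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a lattice in the Euclidean space $\mathbb E^n$, and let $B^n$ be the unit ball. The \emph{packing radius} $r(\Lambda)$ is half the length of a shortest nonzero vector of $\Lambda$. The \emph{covering radius} $R(\Lambda)$ is the greatest distance from a point of $\mathbb E^n$ to $\Lambda$, and the points attaining it are the \emph{deep holes}. The \emph{packing-covering constant} is
$$\gamma^*(B^n)=\min_\Lambda\frac{R(\Lambda)}{r(\Lambda)}.$$
Rogers \cite{Ro} showed in 1950 that it never exceeds $3$, and Butler \cite{Bu} obtained the bound $2+o(1)$ in 1972. Its exact value is known for $n\le6$. We refer to \cite{SV2,Zo} for $n\leq5$; the case $n=6$ was settled recently by Ahrend and Sch\"urmann \cite{AS}.

In 2002, Zong \cite{Zo} conjectured that $E_8$ is optimal in dimension eight, so that $\gamma^*(B^8)=\sqrt2$. In 2026, Li and Zong \cite{LZ} disproved this. By enumerating the vertices of Voronoi cells on a computer, they obtained the bounds in the first row of Table 1. The second row gives the best bounds that we have found in the literature.

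\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline $n$&$7$&$8$&$9$&$10$\\
\hline Li and Zong&$1.51582801\cdots$&$1.41413038\cdots$&$1.57982271\cdots$&$1.56347674\cdots$\\
\hline Best known&$1.49494053\cdots$&$1.41413038\cdots$&$1.549\cdots$&$1.56347674\cdots$\\
\hline
\end{tabular}

\smallskip Table 1. Earlier upper bounds for $\gamma^*(B^n)$.
\end{center}

\noindent
The seven-dimensional record is from \cite{AS}. The nine-dimensional one is implicit in the work of Baranovskii \cite{Ba} on the Coxeter lattice $A_9^5$. That lattice has minimal norm $8/5$, determinant $2/5$ and covering density $4.34018\cdots$ (see also \cite{DSV2}), which give $R/r=1.549\cdots$.

This paper proves the following theorem.

\begin{theorem}
In dimensions $8$, $9$ and $10$ we have
$$\gamma^*(B^8)\le\sqrt{2-\frac{691}{418500}}=1.41362967\cdots,$$
$$\gamma^*(B^9)\le\frac{\sqrt{37}}4=1.52069063\cdots$$
and
$$\gamma^*(B^{10})\le\sqrt{\frac{185}{77}}=1.55003141\cdots.$$
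\end{theorem}

The three lattices are a Hermitian deformation of $E_8$, a stack of layers of $E_8$, and a compression of $D_{10}^+$.

\begin{remark}
In dimension eight, the gain over $\sqrt2$ is seven times that of \cite{LZ}, and the proof gives a refutation of Zong's conjecture that can be checked by hand. We do not improve the record in dimension seven, and we do not claim that our lattices are optimal.
\end{remark}

\begin{remark}
Several ideas come from earlier work. Deforming $E_8$ so that each class modulo $2$ has a vector of norm less than twice the minimum is the approach of \cite{LZ}. Subdivisions of the cross-polytopes of $E_8$ were used for the covering problem in \cite{SV1}, and forms with prescribed symmetry in \cite{DSV1}. Stacking layers is classical \cite[Chapter 6]{CS}. The sets $D_n^+$ were rescaled along a coordinate axis in \cite{CKS,AD}, whereas we compress along a diagonal.
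\end{remark}

\section{Preliminaries}

The \emph{norm} of a vector is its squared length. We write $e_i$ for the coordinate vectors, $\one$ for the all-ones vector, $\sigma(x)$ for the sum of the coordinates of $x$, and $a^{[k]}$ for $k$ entries equal to $a$.

A \emph{Delone cell} of a lattice is the convex hull of the lattice points nearest to a vertex of a Voronoi cell. That vertex is called the center of the cell. The Delone cells cover the space. We shall keep the cells of a known lattice and change the metric to a positive definite quadratic form $Q$. Distances are then estimated by a standard moment identity (compare \cite[(2)]{AS}).

\begin{lemma}\label{moment}
If $y=\sum\lambda_vv$ is a convex combination of finitely many points, then
$$\min_vQ(y-v)\le M:=\sum\lambda_vQ(y-v)=\sum\lambda_vQ(v)-Q(y).$$
If all the points $v$ have length $\rho$ and $Q\le\kappa\|\cdot\|^2$, then $M\le\kappa\rho^2$.
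\end{lemma}

\begin{proof}
The identity follows by expansion. Applied to $\|\cdot\|^2$, it gives $\sum\lambda_v\|y-v\|^2=\rho^2-\|y\|^2$, and hence the last assertion.
\end{proof}

\begin{lemma}\label{cross}
Let $y=\sum y_iu_i$ with $\sum|y_i|\le1$, and let $q=\min_iQ(u_i)$. Then one of the points $v=\pm u_i$ satisfies
$$Q(y-v)\le q+\sum|y_i|\big(Q(u_i)-q\big)-Q(y).$$
\end{lemma}

\begin{proof}
In Lemma \ref{moment}, give weight $|y_i|$ to $\operatorname{sign}(y_i)u_i$. Divide the remaining weight equally between the two points of a pair $\pm u_j$ with $Q(u_j)=q$.
\end{proof}

\begin{lemma}[see {\cite[Chapters 4 and 21]{CS}}]\label{e8}
All norms in $E_8$ are even. There are $240$ vectors of norm $2$, called roots. The vectors of norm $4$ fall into $135$ classes modulo $2E_8$, called frames, each consisting of eight mutually orthogonal pairs of opposite vectors. Every Delone cell is a regular simplex of squared circumradius $8/9$ or a translate of the cross-polytope $\conv(\frac12F)$ for a frame $F$. Cells of the same kind are equivalent under the isometries of the space that preserve $E_8$.
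\end{lemma}

Let $D_n=\{x\in\Z^n:\sigma(x)\in2\Z\}$ and $D_{10}^+=D_{10}\cup(D_{10}+\frac12\one)$. The next lemma uses the usual reduction to a Weyl chamber, as in \cite[Chapter 21]{CS} and \cite{AD}.

\begin{lemma}\label{d10}
Up to a permutation of the coordinates, a Delone cell of $D_{10}^+$ with squared circumradius greater than $35/32$ has one of the following vertex sets, relative to its center.
\begin{enumerate}
\item[(a)] The $20$ vectors $\pm(\epsilon_ie_i-\frac14\epsilon)$, $1\le i\le10$, for some $\epsilon\in\{\pm1\}^{10}$.
\item[(b)] The $16$ vectors $((\pm\frac12)^{[5]},0^{[5]})$ and the $16$ vectors $(0^{[5]},(\pm\frac12)^{[5]})$, where in each family the number of minus signs has a fixed parity.
\end{enumerate}
\end{lemma}

\begin{proof}
Permutations and even sign changes preserve the lattice. So we may assume that the center is a vertex of the Voronoi cell $V$ of the origin lying in the chamber $x_1\ge\cdots\ge x_9\ge|x_{10}|$. The inequality $x_1+x_2\le1$, valid on $V$, cuts from this chamber the simplex $T$ with vertices
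$$0,\quad e_1,\quad v_k=\big((\tfrac12)^{[k]},0^{[10-k]}\big)\quad(k=2,\ldots,8,10),\quad v_-=\big((\tfrac12)^{[9]},-\tfrac12\big).$$
This is a fundamental simplex of the affine Weyl group of $D_{10}$, whose reflections preserve both cosets in $D_{10}^+$. Hence $0$ and $v_{10}$ are nearest points of the two cosets to every point of $T$. The part of $V$ in the chamber is therefore $\{x\in T:\sigma(x)\le5/2\}$, and the center is a vertex of this polytope.

The vertices of $T$ that belong to it have norm at most $1$, except $v_5$. Its other vertices are the points with $\sigma=5/2$ on the edges below, where $v_0=0$, $a\in\{0,2,3,4\}$ and $k\in\{6,7,8,10\}$.
$$\begin{array}{c|c|c|c|c}
\text{edge}&v_av_k&v_av_-&e_1v_k&e_1v_-\\\hline
\text{norm}&\frac a4+\frac{(5-a)^2}{4(k-a)}&\frac a4+\frac{(10-a)(5-a)^2}{4(8-a)^2}&1-\frac3{k-2}+\frac{9k}{4(k-2)^2}&\frac98
\end{array}$$
Only the edges $v_4v_6$ and $e_1v_-$ give norms above $35/32$. The point on $v_4v_6$ is $((\frac12)^{[4]},(\frac14)^{[2]},0^{[4]})$. It is the midpoint of two permutations of $v_5$, so it is not a vertex of $V$. There remain $(\frac34,(\frac14)^{[8]},-\frac14)$ and $v_5$, whose nearest lattice points give (a) and (b), respectively.
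\end{proof}

\section{Proof of Theorem 1}

\subsection{The Eight-Dimensional Case}

Let $\omega=e^{2\pi\sqrt{-1}/3}$ and $\theta=\omega-\bar\omega=1+2\omega$. Let $E$ consist of the vectors of $\Z[\omega]^4$ whose reduction modulo $\theta$ lies in the ternary code of dimension two spanned by
$$w_1=(0,1,-1,1),\quad w_2=(-1,0,1,1),\quad w_3=(1,-1,0,1),\quad w_4=(1,1,1,0).$$
With the norm $\frac23\|x\|^2$, the lattice $E$ is $E_8$ (see \cite[Chapter 7]{CS}). Define
$$H(x)=19|x_1|^2+16|x_2|^2+13|x_3|^2+4|x_4|^2+2\operatorname{Re}\big(C_1x_2\bar x_3+C_2x_3\bar x_1+C_3x_1\bar x_2\big),$$
where $C_1=7-19\omega$, $C_2=10-16\omega$ and $C_3=13+26\omega$. Our lattice $\Lambda$ is $E$ with the metric
$$Q(x)=\frac23\Big(\|x\|^2+\frac{H(x)}{930}\Big).$$

The eigenvalues $\lambda$ of the $3\times3$ block of $H$ have mean $16$ and satisfy
$$\sum(\lambda-16)^2=18+2(543+516+507)=3150.$$
Each of them thus differs from $16$ by at most $\sqrt{2100}<46$. Consequently,
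\begin{equation}\label{eig}
\frac{30}{31}\cdot\frac23\|x\|^2\le Q(x)\le\frac{16}{15}\cdot\frac23\|x\|^2.
\end{equation}

We record the values of $H$ on an affine plane of order three. Its points are the pairs $(i,\alpha)\in\{1,2,3\}\times\Z/3\Z$. Its lines are the three sets $\{i\}\times\Z/3\Z$ and the nine sets $\{(1,\alpha_1),(2,\alpha_2),(3,\alpha_3)\}$ with $\alpha_1+\alpha_2+\alpha_3=0$. Define $f$ on the points by
$$\big(f(i,\alpha)\big)_{i=1,2,3;\ \alpha=0,1,2}=\begin{pmatrix}0&7&26\\0&10&26\\13&26&0\end{pmatrix},$$
and put $h(\ell)=52-\sum_{P\in\ell}f(P)$ for a line $\ell$. The first three lines have the values $(d_1,d_2,d_3)=(19,16,13)$, and
\begin{equation}\label{ci}
2\operatorname{Re}(C_i\omega^\alpha)=52-d_i-3f(i,\alpha),\qquad d_1+d_2+d_3=48.
\end{equation}
Throughout this subsection, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Put $(m_1,m_2,m_3)=(7,10,13)$, and let $X_i,Y_i,Z_i$ be the points of row $i$ at which $f$ equals $0,m_i,26$. The twelve lines are
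$$X_iY_iZ_i,\qquad X_jX_kY_i,\qquad Y_jY_kZ_i,\qquad Z_jZ_kX_i,$$
with $h=26-m_i$, $52-m_i$, $m_i-4$ and $0$, respectively. For fixed $i$, the last three are parallel.

\medskip\noindent\emph{The packing radius.}
For $\zeta=(\omega^{a_1},\ldots,\omega^{a_4})$ and $1\le p\le4$, let $s_p=\theta\zeta_pe_p$, and let $r_p$ be the coordinatewise product of $\zeta$ and $w_p$. As $\zeta$ varies, the vectors $\pm s_p$ and $\pm r_p$ run through the $240$ roots. Put $\alpha_i=a_j-a_k$, $P_i=(i,\alpha_i)$ and $\ell_\zeta=P_1P_2P_3$, and write $N=H/3$. By \eqref{ci},
$$N(s_i)=d_i,\qquad N(s_4)=4,\qquad N(r_i)=f(P_i),\qquad N(r_4)=h(\ell_\zeta).$$
These numbers are nonnegative, so $Q\ge2$ on the roots. By \eqref{eig}, $Q>2$ on all other nonzero vectors of $E$. Hence $r(\Lambda)^2\ge1/2$.

\medskip\noindent\emph{The frames.}
Since $E$ has odd index in $\Z[\omega]^4$, congruence modulo $2E$ is coordinatewise congruence modulo $2$. Let $r_p^{(q)}$ be $r_p$ with its $q$-th entry multiplied by $-2$. Up to sign, the frames are as follows.
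\begin{itemize}
\item For $\{p,q,p',q'\}=\{1,2,3,4\}$ and fixed $\zeta_p,\zeta_q$, take $s_p\pm s_q$ and the six vectors $r_{p'}^{(q')}$, $r_{q'}^{(p')}$ obtained by varying $\zeta_{p'},\zeta_{q'}$. All are congruent to $\zeta_pe_p+\zeta_qe_q$. This gives $54$ frames.
\item For fixed $\zeta$, take the eight vectors $r_p\pm s_p$. All are congruent to $\zeta$. This gives the other $81$ frames.
\end{itemize}
We claim that the eight values of $N$ on any frame form one of the following lists, attached to a point $P$ or to a line $\ell$.
\begin{enumerate}
\item[(P)] $3f(P)-4$; three times $f(P)+4$; and $2f(P')+2f(P'')-f(P)-4$ for the four lines $PP'P''$ through $P$.
\item[(L)] Twice $h(\ell)+4$; and $2f(P')+2f(P'')-h(\ell)-4$ for the six pairs $\{P',P''\}$ that lie on one of the two other lines parallel to $\ell$.
\end{enumerate}
To see this, put $c_i=2\operatorname{Re}(C_i\omega^{\alpha_i})$ and substitute \eqref{ci} in the formulas below. For $\{p,q\}=\{j,k\}$,
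$$N(s_j\pm s_k)=d_j+d_k\pm c_i,\qquad 3N(r_i^{(4)})=d_j+d_k+16-c_i,$$
$$3N(r_4^{(i)})=4d_i+d_j+d_k+c_i-2c_j-2c_k,$$
which gives (P) for $P_i$. For $\{p,q\}=\{i,4\}$,
$$N(s_i\pm s_4)=d_i+4,\quad 3N(r_j^{(k)})=d_i+4d_k+4+2c_j,\quad 3N(r_k^{(j)})=d_i+4d_j+4+2c_k,$$
which gives (L) for $X_iY_iZ_i$. For the remaining frames, put $U_\pm=f(j,\alpha_j\pm1)+f(k,\alpha_k\pm1)$. Then
$$N(r_4\pm s_4)=h(\ell_\zeta)+4,\qquad N(r_i\pm s_i)=f(P_i)+d_i\mp(U_+-U_-).$$
Since $U_++U_-=h(\ell_\zeta)+4+f(P_i)+d_i$, this gives (L) for $\ell_\zeta$.

For a frame with values $N_1,\ldots,N_8$, put $\delta=-\min N_p$ and $S=\sum(N_p+\delta)^2$. Table 2 evaluates all $21$ lists. Its last two columns give the results for $i=1,2,3$.

\begin{center}\footnotesize
\begin{tabular}{|c|l|c|c|}
\hline &values of $N$&$\delta$&$S$\\\hline
$X_i$&$-4,\ 4^{[3]},\ 100,\ 48+2m_i,\ 2m_j-4,\ 2m_k-4$&$4,4,4$&$16440,17064,17688$\\
$Y_i$&$-m_i-4,\ (m_i+4)^{[3]},\ 3m_i-4,\ 48-m_i,$&$11,14,17$&$16208,17096,18416$\\
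&\quad$48+2m_j-m_i,\ 48+2m_k-m_i$&&\\
$Z_i$&$\pm(30-2m_i),\ 22^{[2]},\ 30^{[3]},\ 74$&$16,10,4$&$18360,14304,10968$\\
$X_iY_iZ_i$&$\pm(m_j-m_k),\ (30-m_i)^{[2]},\ (22+m_i)^{[2]},\ 52\pm(m_j-m_k)$&$3,6,3$&$9504,11184,9792$\\
$X_jX_kY_i$&$4-m_i,\ (m_i-4)^{[2]},\ (56-m_i)^{[2]},\ 48+m_i,\ 26\pm(m_j-m_k)$&$3,6,9$&$10544,11912,13424$\\
$Y_jY_kZ_i$&$-m_i,\ m_i^{[4]},\ (52-m_i)^{[2]},\ 104-m_i$&$7,10,13$&$17008,17824,18928$\\
$Z_jZ_kX_i$&$-4,\ 4^{[2]},\ (2m_i-4)^{[2]},\ 56-2m_i,\ 48+2m_j,\ 48+2m_k$&$4,4,4$&$13904,12968,12176$\\\hline
\end{tabular}

\smallskip\normalsize Table 2. The values of $N$ on the frames.
\end{center}

\noindent In every case,
\begin{equation}\label{margin}
7200\,\delta-S\ge11056.
\end{equation}

\medskip\noindent\emph{The covering radius.}
Consider a cross-polytope of $E$, with vertices $\pm u_1,\ldots,\pm u_8$ relative to its center. The $u_p$ are orthonormal for $\frac23\|\cdot\|^2$, and $Q(u_p)=1+N_p/1860$, where $N_p=N(2u_p)$. By Lemma \ref{cross}, \eqref{eig} and \eqref{margin}, every point $\sum y_pu_p$ of the cell has a vertex at squared $Q$-distance at most
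$$1-\frac\delta{1860}+\sum_p\Big(\frac{N_p+\delta}{1860}|y_p|-\frac{30}{31}y_p^2\Big)\le1-\frac{\delta-S/7200}{1860}\le1-\frac{691}{837000}.$$
On the simplices, Lemma \ref{moment} and \eqref{eig} give the smaller bound $\frac{16}{15}\cdot\frac89=\frac{128}{135}$. Therefore
$$\gamma^*(B^8)^2\le\frac{R(\Lambda)^2}{r(\Lambda)^2}\le2-\frac{691}{418500}.$$

\subsection{The Nine-Dimensional Case}

Choose $w\in E_8\setminus2E_8$ of norm $8$, put $u=\frac38w$, and define
$$\Lambda=\Big\{\big(v+ku,\ k\sqrt{9/8}\big):\ v\in E_8,\ k\in\Z\Big\}.$$

\medskip\noindent\emph{The packing radius.}
For $v\in E_8$ we have
$$\|v-u\|^2=\|v\|^2-\tfrac34\,v\cdot w+\tfrac98\ge\tfrac78.$$
Indeed, $v\cdot w\le3$ if $v$ is a root, because $w\ne2v$. The Cauchy--Schwarz inequality gives $v\cdot w\le5$ if $\|v\|^2=4$, and $\frac34v\cdot w\le\|v\|^2$ if $\|v\|^2\ge6$. So the vectors of $\Lambda$ with $k=\pm1$ have norm at least $2$. Those with $|k|\ge2$ have norm at least $9/2$. Hence $r(\Lambda)^2=1/2$.

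\medskip\noindent\emph{The covering radius.}
We show that $R(\Lambda)^2\le37/32$. It suffices to consider a point $(x,z\sqrt{9/8})$ with $0\le z\le1$. Let $D(x)$ be the squared distance from $x$ to $E_8$, and suppose that
\begin{equation}\label{AD}
D(x)\le A,\qquad D(x-u)\le A-\Delta.
\end{equation}
Average the squared distances to the layers $k=0$ and $k=1$ with weights $1-z$ and $z$. The squared distance to $\Lambda$ is then at most
$$A-z\Delta+\tfrac98z(1-z)\le A+\tfrac9{32}-\varphi(\Delta),\qquad\text{where}\quad\varphi(\Delta)=\tfrac12\Delta-\tfrac29\Delta^2.$$
So it is enough to find $A$ and $\Delta$ that satisfy \eqref{AD} and
\begin{equation}\label{goal}
A-\tfrac78\le\varphi(\Delta).
\end{equation}
Note that $\varphi(\Delta)\ge\frac5{12}\Delta$ for $0\le\Delta\le\frac38$, and that any admissible $\Delta$ in \eqref{AD} may be decreased.

If $D(x)$ and $D(x-u)$ are both at most $7/8$, take $A=7/8$ and $\Delta=0$. Otherwise, by the symmetry $(x,z)\mapsto(u-x,1-z)$, we may assume that $D(x)>7/8$. Write $x=c+y$, where $c$ is the center of a Delone cell of $E_8$ containing $x$. Let $A>7/8$ be the least squared distance from $x$ to a vertex of this cell. We have
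\begin{equation}\label{g}
D(x-u)\le\|y-g\|^2\quad\text{for every }g\in G:=u+(E_8-c).
\end{equation}

\medskip\noindent\emph{Case 1: the cell is a cross-polytope.}
Choose orthonormal coordinates in which its vertices are $c\pm e_i$. Then $E_8$ is the union of $D_8$ and one of the two cosets of $D_8$ in $(\Z+\frac12)^8$. The set $E_8-c$ consists of the other coset and the integer vectors of odd sum.

Put $t=\max|y_i|$. Since $\sum|y_i|\le1$, we have $A=1-2t+\|y\|^2\le1-t$, so $t<1/8$. With $\xi=1-8t\in(0,1]$,
$$A-\tfrac78\le\tfrac18-2t+8t^2=\tfrac18\xi^2.$$
Take a weighted average of \eqref{g} over vectors of $G$ with mean $\bar g$ and mean norm $\nu$. It shows that \eqref{AD} holds with
\begin{equation}\label{avg}
\Delta=1-\nu-2t\Big(1+\sum|\bar g_i|\Big).
\end{equation}
After permuting the coordinates and changing signs, there are four possibilities for $w$.

\smallskip
(i) $w=(1^{[8]})$. Here $\frac12\one\notin E_8$, so $g=u-\frac12\one=-\frac18\one$ lies in $G$. It gives $\Delta=\frac78-4t\ge\frac38\xi$. Since $\varphi(\frac38\xi)\ge\frac5{32}\xi\ge\frac18\xi^2$, we obtain \eqref{goal}.

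\smallskip
(ii) $w=\frac12(5,1^{[7]})$. The vector $g=u-e_1=\frac1{16}(-1,3^{[7]})$ gives $\Delta=\frac34-\frac{19}4t\ge\frac38\xi$, and we conclude as in (i).

\smallskip
(iii) $w=\frac12(3^{[3]},1^{[5]})$. Again $\frac12\one\notin E_8$, since $w-\frac12\one$ has odd sum. So $G$ contains
$$\tfrac1{16}\big(1^{[3]},(-5)^{[5]}\big),\qquad\tfrac1{16}\big((-7)^{[3]},3^{[5]}\big),\qquad u-e_1,\quad u-e_2,\quad u-e_3,$$
of norms $\frac12,\frac34,1,1,1$. If $t\le\frac1{80}$, the first vector gives $\Delta=\frac12-\frac{11}2t>\frac38$, and we conclude as in (i). Otherwise $\xi\le\frac9{10}$. The weights $\frac38,\frac14,\frac18,\frac18,\frac18$ give $\bar g=0$ and $\nu=\frac34$. Thus $\Delta=\frac14\xi$, and $\varphi(\Delta)=\frac18\xi-\frac1{72}\xi^2\ge\frac18\xi^2$.

\smallskip
(iv) $w=(2,1^{[4]},0^{[3]})$. Put $\eta=\max\{|y_6|,|y_7|,|y_8|\}$. Then
$$A-\tfrac78\le\Gamma(t,\eta):=\tfrac18-2t+5t^2+3\eta^2.$$
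By \eqref{avg}, the vector $g=u-e_1=\frac18(-2,3^{[4]},0^{[3]})$, of norm $\frac58$, gives
$$\Delta_1=\tfrac38-\tfrac{11}2t.$$
The set $G$ also contains the four vectors $g'=\frac18(2,(-1)^{[4]},\pm4,\pm4,\pm4)$, of norm $\frac78$, whose signs have a certain parity. Matching the signs of the two largest of $y_6,y_7,y_8$ in absolute value, we can arrange that $2\sum_{i\ge6}g_i'y_i\ge\eta$. The first five coordinates of $\frac14g+\frac34g'$ are $(\frac18,0^{[4]})$. Averaging \eqref{g} with these weights therefore gives
$$\Delta_2=\tfrac3{16}-\tfrac94t+\tfrac34\eta.$$
The functions $\Gamma$, $\Gamma-\varphi(\Delta_1)$ and $\Gamma-\varphi(\Delta_2)$ are convex in $(t,\eta)$, and we have the following values.
$$\begin{array}{c|c|c|c|c|c|c}
(t,\eta)&(0,0)&(\frac3{64},\frac3{64})&(\frac3{52},0)&(\frac1{12},0)&(\frac18,\frac18)&(\frac18,0)\\\hline
\Gamma&\frac18&\frac{400}{8192}&\frac{71}{2704}&-\frac1{144}&0&-\frac3{64}\\
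\varphi(\Delta_1)&\frac5{32}&\frac{455}{8192}&\frac{76}{2704}&&&\\
\varphi(\Delta_2)&&\frac{455}{8192}&\frac{76}{2704}&0&0&
\end{array}$$
Hence $\Delta_1$ satisfies \eqref{goal} on the convex hull of the first three points, and $\Delta_2$ does so on the convex hull of the middle four. On the convex hull of the last three we have $\Gamma\le0$, which is excluded by $A>7/8$. These three polygons cover the triangle $0\le\eta\le t\le\frac18$.

\medskip\noindent\emph{Case 2: the cell is a simplex.}
Let $\pi$ be the orthogonal projection of $\mathbb E^9$ onto the hyperplane $\sigma=0$. We may choose coordinates so that
$$E_8=\pi\{k\in\Z^9:\sigma(k)\equiv0\ (\mathrm{mod}\ 3)\},\qquad E_8-c=\pi\{k\in\Z^9:\sigma(k)\equiv1\ (\mathrm{mod}\ 3)\},$$
and the vertices of the cell are $c+\pi(e_i)$. Write $y=\sum\lambda_i\pi(e_i)$ as a convex combination, and put $\tau=\max y_i\geq0$. Then $\|y\|^2=\sum\lambda_iy_i\le\tau$ and $A=\frac89-2\tau+\|y\|^2$, so $\tau<1/72$. The conditions $\sigma(y)=0$ and $y_i\le\tau$ place $y$ in the convex hull of the points $-9\tau\pi(e_i)$. With $\xi=1-72\tau\in(0,1]$, it follows that
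$$A-\tfrac78\le\tfrac1{72}-2\tau+72\tau^2=\tfrac1{72}\xi^2,\qquad -y\cdot g\le9\tau\max_ig_i\quad(g\in G).$$

Write $w=\pi(k)$ with $\sigma(k)=\pm3$ and $\|k\|^2=9$, or with $\sigma(k)=0$ and $\|k\|^2=8$. The solutions $\pm(1^{[6]},(-1)^{[3]})$ and $(2,-2,0^{[7]})$ give vectors of $2E_8$. Up to permutation, the other solutions are listed in Table 3, with trailing zeros omitted. For each of them the table gives $b\in\Z^9$ with $b\equiv3k\pmod8$ and $\sigma(b)\equiv2\pmod3$. Thus $g=\frac18\pi(b)$ lies in $G$.

\begin{center}\small
\begin{tabular}{|l|l|c|c|}
\hline $k$&$b$&$72\|g\|^2$&$72\max g_i$\\\hline
$3$&$-7$&49&7\\
$-3$&$-1$&1&1\\
$2,2,-1$&$-2,-2,-3$&13&7\\
$-2,-2,1$&$2,2,-5$&37&19\\
$-2,1^{[5]}$&$2,3^{[5]}$&19&10\\
$2,(-1)^{[5]}$&$-2,(-3)^{[5]},-8$&49&25\\
$2,1^{[3]},(-1)^{[2]}$&$-2,3^{[3]},5^{[2]}$&55&28\\
$-2,(-1)^{[3]},1^{[2]}$&$-6,(-3)^{[3]},(-5)^{[2]}$&49&25\\
$2,1,(-1)^{[3]}$&$-2,-5,(-3)^{[3]}$&31&16\\
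$-2,-1,1^{[3]}$&$2,-3,3^{[3]}$&37&19\\
$1^{[4]},(-1)^{[4]}$&$3^{[4]},5^{[4]}$&25&13\\\hline
\end{tabular}

\smallskip\normalsize Table 3. Points of the next layer near a simplex.
\end{center}

\noindent In every row, $\|g\|^2\le55/72$ and $\max g_i\le28/72$. By \eqref{g},
$$D(x-u)\le\|y\|^2+\tfrac{55}{72}+7\tau=A-\tfrac18\xi.$$
Since $\varphi(\frac18\xi)\ge\frac5{96}\xi\ge\frac1{72}\xi^2$, condition \eqref{goal} holds in this case too. Therefore $R(\Lambda)^2\le37/32$ and
$$\gamma^*(B^9)^2\le\frac{37}{16}.$$

\subsection{The Ten-Dimensional Case}

Let $\Lambda$ be the lattice
$$L=\big\{x\in\Z^{10}\cup(\Z+\tfrac12)^{10}:\ \sigma(x)\in2\Z\big\}$$
with the metric
$$Q(x)=\|x\|^2-\tfrac1{24}\sigma(x)^2.$$
We have $\frac7{12}\|x\|^2\le Q(x)\le\|x\|^2$. Changing the sign of one coordinate takes $L$ to $D_{10}^+$, so Lemma \ref{d10} also describes the Euclidean Delone cells of $L$.

\medskip\noindent\emph{The packing radius.}
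A nonzero vector of $L$ has Euclidean norm $2$, $5/2$ or at least $4$. In the first two cases $|\sigma|\le2$ and $|\sigma|\le4$, respectively, so $Q\ge11/6$. In the last case $Q\ge7/3$. Hence $r(\Lambda)^2\ge11/24$.

\medskip\noindent\emph{The covering radius.}
We show that every point $y$ of a Euclidean Delone cell has a vertex at squared $Q$-distance at most $185/168$. Place the origin at the center of the cell. Since $35/32<185/168$, Lemma \ref{moment} leaves only the cells (a) and (b) of Lemma \ref{d10}.

\medskip\noindent\emph{Cells of type} (a).
Put $u_i=\epsilon_ie_i-\frac14\epsilon$. Then $\|u_i\|^2=\frac98$, $u_i\cdot u_j=\frac18$ for $i\ne j$, and $\sigma(u_i)=\epsilon_i-\frac14\sigma(\epsilon)$. Since $2u_i\in L$, the sum $\sigma(\epsilon)$ is divisible by $4$. Replacing $\epsilon$ by $-\epsilon$ if necessary, we may assume that it is $0$, $4$ or $8$.

If it is $0$ or $8$, then $|\sigma(u_i)|\ge1$ for all $i$, and Lemma \ref{moment} gives the bound $\frac98-\frac1{24}=\frac{13}{12}$. If it is $4$, we may assume that $\sigma(u_i)=0$ for $i\le7$ and $\sigma(u_i)=-2$ for $i\ge8$. For $y=\sum y_iu_i$,
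$$Q(y)=\sum y_i^2+\tfrac18\Big(\sum y_i\Big)^2-\tfrac16(y_8+y_9+y_{10})^2\ge\sum_{i\le7}y_i^2.$$
Lemma \ref{cross} then gives the bound
$$\tfrac{23}{24}+\sum_{i\le7}\big(\tfrac16|y_i|-y_i^2\big)\le\tfrac{145}{144}.$$

\medskip\noindent\emph{Cells of type} (b).
The vertices lie in two blocks of five coordinates. Their differences belong to $L$, so $\sigma$ is constant modulo $2$ on them. Replacing the cell by its negative if necessary, we may assume that the vertices in each block are
$$v_I=\tfrac12\one-\sum_{i\in I}e_i,\qquad I\subset\{1,\ldots,5\},\quad|I|\in\{0,2,4\}.$$
We write these as $v_\emptyset$, $v_{ij}$ and $v_{\bar i}$, where $\bar i$ is the complement of $\{i\}$. Let $\chi(v)=1$ for the vertices $v_{ij}$, and $\chi(v)=0$ for the others. At every vertex,
$$Q(v)=\tfrac{35}{32}-\tfrac1{24}\sigma(v)+\tfrac16\chi(v).$$
Choose a convex combination $y=\sum\lambda_vv$ for which $\mu=\sum\lambda_v\chi(v)$ is least. The quantity in Lemma \ref{moment} is
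\begin{equation}\label{M}
M=\tfrac{35}{32}+\tfrac16\mu-\tfrac1{24}\sigma(y)-Q(y).
\end{equation}
Inverting $Q$ and completing the square, we obtain, for every $b\in\mathbb E^{10}$,
\begin{equation}\label{dual}
-b\cdot y-Q(y)\le\tfrac14\big(\|b\|^2+\tfrac1{14}\sigma(b)^2\big).
\end{equation}
If $\mu=0$, then $b=\frac1{24}\one$ gives $M\le\frac{35}{32}+\frac5{672}=\frac{185}{168}$.

Suppose that $\mu>0$, and call a vertex \emph{used} if its weight is positive. In each block we have the relations
\begin{align*}
v_{12}+v_{34}&=v_\emptyset+v_{\bar5},\\
v_{12}+v_{13}+v_{\bar1}&=v_\emptyset+v_{\bar4}+v_{\bar5},\\
2(v_{12}+v_{\bar1}+v_{\bar2})&=v_\emptyset+v_{\bar1}+\cdots+v_{\bar5},
\end{align*}
and their images under permutations. By the minimality of $\mu$, the vertices on a left-hand side are never all used. By the first relation, the used pairs $ij$ in a block meet one another, so they have a common element or form a triangle. If there is at least one such pair, the other two relations show that, after renumbering, the used vertices of the block lie in the first or second row of Table 4.

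Now consider a block with no used pair. The other block then has one. If $v_\emptyset,v_{\bar1},\ldots,v_{\bar5}$ were all used in the first block, the relation
$$3v_\emptyset+v_{\bar1}+\cdots+v_{\bar5}=0,$$
valid in both blocks, would let us move a little weight to these six vertices of the other block. This changes neither $y$ nor $\mu$, and it contradicts what we deduced from the third relation. So one of the six is unused, and after renumbering the used vertices lie in the first or third row.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline possible used vertices&$a$&$\|a\|^2+\frac17\sigma(a)^2+\frac67\sigma(a)$\\\hline
$v_\emptyset$, and $v_{1j},v_{\bar j}$ for $j\ge2$&$\frac12(3,-1,-1,-1,-1)$&$20/7$\\
$v_\emptyset,v_{12},v_{13},v_{23},v_{\bar4},v_{\bar5}$&$\frac5{14}(1,1,1,-3,-3)$&$<75/28$\\
$v_{\bar1},\ldots,v_{\bar5}$&$\frac16(1,1,1,1,1)$&$20/21$\\\hline
\end{tabular}

\smallskip Table 4. The used vertices in one block.
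\end{center}

\noindent In each row, every listed vertex satisfies $\chi(v)\le-\frac14-a\cdot v$. Let $a',a''$ be the vectors belonging to the two blocks, and now put $a=(a',a'')\in\mathbb E^{10}$. Averaging gives $\mu\le-\frac14-a\cdot y$. Insert this in \eqref{M} and apply \eqref{dual} with $b=\frac16a+\frac1{24}\one$. The result is
$$M\le\tfrac{185}{168}+\tfrac1{144}\Big(\|a\|^2+\tfrac1{14}\sigma(a)^2+\tfrac67\sigma(a)-6\Big).$$
We have $\sigma(a)^2\le2\sigma(a')^2+2\sigma(a'')^2$, and every entry in the last column of Table 4 is less than $3$. So the expression in parentheses is negative. Therefore $R(\Lambda)^2\le185/168$ and
$$\gamma^*(B^{10})^2\le\frac{185}{168}\cdot\frac{24}{11}=\frac{185}{77}.$$

The three constructions together prove Theorem 1.\qed

\end{document}
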